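# A B-REGULAR DOMAIN WITH A NON-PEAK POINT: AN ELEMENTARY CONSTRUCTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short, self-contained proof of Yu's theorem that a smoothly bounded pseudoconvex domain in $\mathbb{C}^3$ can have plurisubharmonic peak functions at all of its boundary points and yet have no local holomorphic peak function at one of them. The example comes from an explicit recursion of polynomials, and no theory of uniform algebras is used.

## 1. Introduction and results

For a bounded open set $\Omega\subset\mathbb{C}^n$, let $A(\Omega)$ consist of the holomorphic functions on $\Omega$ that extend continuously to $\overline\Omega$. A point $p\in b\Omega$ is a *peak point* if some $f\in A(\Omega)$ satisfies $f(p)=1$ and $|f|<1$ elsewhere on $\overline\Omega$. It is a *local peak point* if this holds with $\Omega\cap U$ in place of $\Omega$, for some open $U\ni p$. We call $\Omega$ *B-regular* [SI2] if every $q\in b\Omega$ has a *psh peak function*: a continuous function on $\overline\Omega$, plurisubharmonic (psh) in $\Omega$, that vanishes at $q$ and is negative elsewhere.

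Strongly pseudoconvex points of smoothly bounded pseudoconvex domains are peak points; see [NOE] for this and other sufficient conditions. In the negative direction, Sibony [SI1] found a local peak point that is not a global one. Yu [YU] showed that psh peak functions do not guarantee holomorphic ones, even locally. More recently, Edigarian [EDI] built a smooth pseudoconvex domain that is incomplete for the Kobayashi and Carathéodory distances, and so also has a non-peak point. His method is different: he prescribes a psh function along a sequence of analytic discs.

We reprove both theorems of [YU].

**Theorem 1.** *Some bounded, B-regular, pseudoconvex domain $\Omega\subset\mathbb{C}^3$ with $C^\infty$ boundary has a point $p\in b\Omega$ that fails to be a peak point.*

**Theorem 2.** *The domain $\Omega$ and the point $p$ can be chosen so that $p$ also fails to be a local peak point.*

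We keep Yu's plan: lift a planar Swiss cheese to a graph $K\subset\mathbb{C}^2$, and place $K\times\{|t|=1\}$ in the boundary of a Hartogs domain. To carry it out, Yu uses McKissick's normal algebra [MCK], Rossi's two-generator theorem and local maximum principle, Bishop's criteria for peak points, the Oka–Weil theorem, a proposition of Catlin, and Sibony's theory of B-regular sets. Here $K$ is defined directly by bounds on the polynomials
$$P_0=w,\qquad P_n=Q_n(z)P_{n-1}-5 .$$
These same polynomials give the defining function, the psh peak functions at weakly pseudoconvex points, and the curves $\{P_m=0\}$ that obstruct holomorphic peaking. Beyond basic properties of psh functions, we need only Cauchy's formula and Sard's theorem.

Several ingredients are borrowed. The functions $1/(1-\zeta^N)$ are the starting point of McKissick's lemma (see [KOR]), though we need none of the subsequent infinite-product construction. Swiss cheeses with only trivial Jensen measures, and the Cauchy estimate on a Swiss cheese, are classical; see [BRO, pp. 193–195] and [FEI]. Nested polynomial sublevel sets in $\mathbb{C}^2$ were used by Wermer [WER]. Lemma 2 is the standard argument for the proposition of Catlin quoted in [YU], and the last step of Lemma 3 is a psh analogue of Bishop's passage from approximate to exact peak functions. The contribution of this note is the recursion and the direct verification that it allows.

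## 2. The construction of the example

Points of $\mathbb{C}^2$ are written $x=(z,w)$, and points of $\mathbb{C}^3$ are written $y=(x,t)$.

**Lemma 1.** *There are smooth strictly psh functions $u_n\ge |x|^2-4$, $n\geq 0$, on $\mathbb{C}^2$ such that the compact set $K=\bigcap_n\{u_n\le0\}$ has the following properties.*

(i) *The coordinate $z$ is injective on $K$, and $K$ contains a point $x_0=(0,w_0)$.*

(ii) *For every $a\in K$ and $\varepsilon>0$ there is a continuous psh function $v$ on $\mathbb{C}^2$ with $v(a)>1-\varepsilon$, $v\le1$ on $K$, and $v\le 1/2$ on $K\cap\{|x-a|\ge\varepsilon\}$.*

(iii) *Let $0<r<1$. If $F$ is holomorphic with $|F|<1$ on a neighborhood of $K\cap\{|z|\le r\}$, and $|F|<1/4$ on $K\cap\{|z|=r\}$, then $|F(x_0)|\le3/4$.*

We begin in the plane. For each $k\ge1$, cover $\{|z|\le2\}$ by finitely many open discs of radius $1/k$ whose boundary circles avoid $0$. List all these discs as $D_n=\{|z-c_n|<s_n\}$, $n\ge1$. Then $s_n\to0$, and each point of $\{|z|\le 2\}$ lies in infinitely many $D_n$. For integers $N_n\ge\max(n,12)$, to be fixed in a moment, put
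$$Q_n(z)=N_n\left(1-\Big(\frac{z-c_n}{s_n}\Big)^{N_n}\right).$$
The *holes of generation $n$* are the $N_n$ open discs of radius $12s_n/N_n^2$ centered at the zeros of $Q_n$.

Outside these holes, $|Q_n|\ge6$. To see this, write $N=N_n$ and suppose that $|1-\zeta^N|<6/N\le1/2$. The principal $N$th root has derivative of modulus at most $2/N$ on the disc of radius $1/2$ about $1$. Hence $\zeta$ is at distance less than $12/N^2$ from an $N$th root of unity, as required.

The holes of generation $n$ are centered on $bD_n$, which avoids $0$, and their radii add up to $12s_n/N_n$. We can therefore fix each $N_n$ so large that no hole has $0$ in its closure and
$$\sum_{\text{all holes }H}\frac{\operatorname{radius}(H)}{\operatorname{dist}(0,H)}\le\frac12. \tag{1}$$
Let $X_m$ be the closed unit disc with the holes of generations $1,\dots,m$ removed. It contains $0$.

Now define
$$P_0=w,\qquad P_n=Q_n(z)P_{n-1}-5,\qquad u_n=|x|^2+|P_n|^2-4 .$$
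The compact sets $K_m=\{u_0\le0,\dots,u_m\le0\}$ decrease to $K$. On $K$ we have $|z|\le2$ and $|P_n|\le2$ for all $n$, so the recursion gives
$$3\le|Q_nP_{n-1}|\le7\quad\text{on }K,\qquad n\ge1. \tag{2}$$
Solving the recursion, we find
$$P_n=Q_1\cdots Q_n\,\big(w-g_n(z)\big),\qquad g_n=\sum_{k=1}^n\frac{5}{Q_1\cdots Q_k}.$$
For $z\in X_m$ and $0\le n\le m$ it follows that
$$|P_n(z,g_m(z))|=\left|\sum_{k=n+1}^m\frac{5}{Q_{n+1}(z)\cdots Q_k(z)}\right|\le\sum_{j\ge1}\frac5{6^j}=1 .$$
The case $n=0$ says that $|g_m(z)|\le1$. Consequently
$$(z,g_m(z))\in K_m\qquad\text{for all }z\in X_m. \tag{3}$$

We verify (i). By (2), $|Q_n|\ge3/2$ on $K$. If $(z,w)$ and $(z,w')$ both lie in $K$, then
$$(3/2)^n|w-w'|\le|P_n(z,w)-P_n(z,w')|\le4$$
for all $n$, so $w=w'$. Since $|Q_n(0)|\ge6$ for all $n$, the sequence $g_m(0)$ has a limit $w_0$. By (3), $x_0=(0,w_0)$ lies in every $K_m$, and hence in $K$.

For (ii), write $a=(z_a,w_a)$. By (i) and compactness, there is $\delta>0$ such that $|z-z_a|\ge\delta$ on $K\cap\{|x-a|\ge\varepsilon\}$. Take a large $n$ with $z_a\in D_n$ and $3s_n<\delta$, write $N=N_n$, and set
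$$v=|P_{n-1}/2|^{1/N}.$$
This function is continuous and psh, and $v\le1$ on $K$. Since $|Q_n(z_a)|\le2N$, (2) gives $v(a)\ge(3/(4N))^{1/N}$, which exceeds $1-\varepsilon$ when $n$ is large. If $x\in K$ and $|x-a|\ge\varepsilon$, then $|z-c_n|\ge2s_n$, so
$$|Q_n(z)|\ge N(2^N-1)\ge7\cdot2^N .$$
Now (2) gives $|P_{n-1}(x)|\le2^{-N}$, and thus $v(x)\le1/2$.

For (iii), let $V$ be an open neighborhood of $K\cap\{|z|\le r\}$ on which $F$ is holomorphic and $|F|<1$. Since $K_m$ decreases to $K$, for all large $m$ we have $K_m\cap\{|z|\le r\}\subset V$ and $|F|<1/4$ on $K_m\cap\{|z|=r\}$. By (3), the function $h(z)=F(z,g_m(z))$ is then holomorphic near $Y=X_m\cap\{|z|\le r\}$. It satisfies $|h|<1$ on $Y$ and $|h|<1/4$ on $Y\cap\{|z|=r\}$.

The interior of $Y$ contains $0$ and is bounded by finitely many circular arcs. Each arc lies on $\{|z|=r\}$ or on the boundary of a hole (the holes may overlap). Cauchy's formula and (1) yield
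$$|F(0,g_m(0))|=|h(0)|\le\frac1{2\pi}\int_{bY}\frac{|h(z)|}{|z|}\,|dz|\le\frac14+\frac12 .$$
Letting $m\to\infty$ proves (iii), and with it Lemma 1.

**Lemma 2.** *There is a $C^\infty$ psh exhaustion function $\phi\ge0$ on $\mathbb{C}^2$ that vanishes exactly on $K$, is strictly psh off $K$, and has $1$ as a regular value.*

Let $\chi(s)=se^{-1/s}$ for $s>0$ and $\chi(s)=0$ for $s\le0$. This function is smooth, convex and unbounded, and $\chi'>0$ on $(0,\infty)$. Put
$$\phi=\sum_{n\ge0}\varepsilon_n\,\chi(u_n),$$
where $\varepsilon_n>0$ is so small that the $n$th term has $C^n$ norm at most $2^{-n}$ on $\{|x|\le n+1\}$. The sum is smooth and psh, its zero set is $K$, and it tends to infinity with $|x|$. At a point outside $K$ some $u_n$ is positive, and the corresponding term is strictly psh there. By Sard's theorem $\phi$ has a positive regular value, and we divide $\phi$ by it. This proves Lemma 2.

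Set
$$\rho(x,t)=|t|^2+\phi(x)-1,\qquad G=\{\rho<0\}\subset\mathbb{C}^3,\qquad p=(x_0,1)\in bG .$$
The function $\rho$ is a psh exhaustion, and $d\rho\ne0$ wherever $\rho=0$. So $G$ is a bounded pseudoconvex open set with smooth boundary. Let $\Omega$ be the component of $G$ that coincides with $G$ near $p$.

**Lemma 3.** *The set $G$, and hence the domain $\Omega$, is B-regular.*

Let $q=(a,\tau)\in bG$. If $a\notin K$, then $\rho$ is strictly psh near $q$, and the usual argument applies. Taylor's formula gives a holomorphic polynomial $\Lambda$ (the Levi polynomial) and constants $c,\eta>0$ such that $\Lambda(q)=0$ and
$$\operatorname{Re}\Lambda(y)\le-c|y-q|^2\qquad\text{for }y\in\overline G,\ |y-q|\le\eta .$$
The function $\max(\operatorname{Re}\Lambda,-c\eta^2/2)$, extended by the constant $-c\eta^2/2$ to the rest of $\overline G$, is a psh peak function at $q$.

Suppose now that $a\in K$, so that $|\tau|=1$. The pluriharmonic function $\ell=\operatorname{Re}(t\bar\tau)-1$ is nonpositive on $\overline G$, and its zero set in $\overline G$ is $K\times\{\tau\}$. Let $v_j$ be given by Lemma 1(ii) with $\varepsilon=1/j$, and put
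$$\psi_j=v_j(x)-1-\frac1j+M_j\ell .$$
Then $\psi_j(q)>-2/j$. If the constant $M_j$ is large enough, we also have
$$\psi_j<0\ \text{ on }\overline G,\qquad \psi_j<-\tfrac12\ \text{ on }\overline G\cap\{|y-q|\ge1/j\}. \tag{4}$$
Indeed, on each of these two compact sets the inequality holds with $M_j=0$ where $\ell=0$, hence on a neighborhood of that part. On the remainder, $\ell$ has a negative upper bound.

Define $\psi=\sup\{-\tfrac12,\psi_1,\psi_2,\dots\}$ on $\overline G$. By (4), near any point other than $q$ this is the maximum of finitely many of the listed functions. So $\psi$ is continuous and negative on $\overline G\setminus\{q\}$, and psh in $G$. Moreover $\psi(q)=0$. Since $\psi$ is lower semicontinuous and $\psi\le0$, it is continuous at $q$ as well. This proves Lemma 3.

It remains to show that $p$ is not a local peak point of $\Omega$. This gives both theorems, because a peak point is in particular a local peak point.

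Suppose that $f\in A(\Omega\cap U)$ peaks at $p$. Choose an open ball $B\subset U$ about $p$ with $B\cap\Omega=B\cap G$. By Lemma 1(i), the compact sets $L_r=K\cap\{|z|\le r\}$ shrink to $\{x_0\}$ as $r\to0$. Fix $r\in(0,1)$ with $L_r\times[1-r,1]\subset B$. Since $\phi=0$ on $K$, this set lies in $B\cap\overline\Omega$, and $L_r\times[1-r,1)$ lies in $B\cap\Omega$.

The compact set $S=K\cap\{|z|=r\}$ does not contain $x_0$. After replacing $f$ by a power of itself, we may therefore assume that $|f(x,1)|<1/4$ for $x\in S$. By continuity, if $t<1$ is close enough to $1$, then $F(x)=f(x,t)$ satisfies
$$|F|<1/4\ \text{ on }S,\qquad |F(x_0)|>3/4 .$$
But $L_r\times\{t\}\subset B\cap\Omega$, so $F$ is holomorphic with $|F|<1$ on a neighborhood of $L_r$. This contradicts Lemma 1(iii). Theorems 1 and 2 are proved. $\square$
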